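\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\e}{\varepsilon}
\newcommand{\tp}{\widetilde\phi}
\newcommand{\V}{V^{m,\phi(\cdot)}_d(\Rn)}
\newcommand{\M}{\mathcal M}
\allowdisplaybreaks

\begin{document}

\title[Optimal Sobolev embeddings in Musielak-Orlicz spaces]
{Optimal Sobolev embeddings of arbitrary order in Musielak-Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 46E30}
\keywords{Musielak-Orlicz spaces, higher-order Sobolev inequalities, optimal
targets, Muckenhoupt condition, Riesz potentials}

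\begin{abstract}
The first-order Sobolev inequality of Cianchi and Diening in Musielak-Orlicz
spaces is extended to every order $m<n$, and the Sobolev conjugate is proved to
be optimal. The pointwise hypotheses on the $x$-dependence are then replaced by
a condition on balls. This condition is sufficient for arbitrary generalized
Young functions, and it is necessary for the modular inequality within a class
of Muckenhoupt type. In the same class, the smallest target among all Banach
function lattices is identified. The main tool is a decomposition of $m$-th
order gradients which takes over the role of truncation.
\end{abstract}
\maketitle

\section{Introduction}

Weighted Lebesgue spaces, Orlicz spaces and variable exponent spaces are all
defined through integrals of the form $\int\phi(x,|u(x)|)\,dx$, where
$\phi(x,\cdot)$ is a Young function for each $x$. They are thus instances of the
Musielak-Orlicz spaces $L^{\phi(\cdot)}(\Rn)$. The associated Sobolev spaces are
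the energy spaces of variational problems with nonstandard growth. Accounts of
their theory are given in \cite{DHHR,HH19}.

When $\phi$ does not depend on $x$, Sobolev embeddings are well understood. The
optimal Orlicz target was found in \cite{C96,C97} for first-order derivatives,
and in \cite{C06} for higher-order ones. Optimal rearrangement-invariant targets
are described in \cite{C04,KP}. For $\phi(x,t)=w(x)t^p$, embeddings follow from
the estimates for Riesz potentials of \cite{MW}. For variable exponents and
double-phase functions we refer to \cite{DHHR} and \cite{HW}.

For general $\phi$, the strongest result that we know of is due to Cianchi and
Diening \cite{CD}. They prove that
\begin{equation}\label{CD}
\|u\|_{L^{\phi_n(\cdot)}(\Rn)}\le C\|\nabla u\|_{L^{\phi(\cdot)}(\Rn)}
\end{equation}
for functions $u$ decaying at infinity. Here $\phi_n(x,\cdot)$ is the sharp
Orlicz conjugate of a normalization of $\phi(x,\cdot)$, and $\phi$ is subject to
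the conditions (A0), (A1), (A2) of \cite{HH19}.

Three questions are left open by this theorem. The first concerns derivatives of
order $m\ge2$, for which the truncation argument of \cite{CD} is not available.
Strong-type estimates for Riesz potentials \cite{CH,HH17} cover functions $\phi$
whose growth exponents stay away from $1$ and $n/m$. Higher-order conjugates can
also be defined by recursion, as in \cite{DM}, but iteration loses sharpness.
For example, iterating first-order Orlicz embeddings takes $W^{2,n/2}$ into
$\exp L^{n/(n-1)}$ rather than $\exp L^{n/(n-2)}$. The second question concerns
the hypotheses. They exclude unbounded weights, and the rough double-phase
functions recently treated in \cite{ADKO} under a Muckenhoupt condition. The
third is whether the target is optimal. In \cite{CD}, sharpness means that
$\phi_n$ is given by the optimal formula for each frozen $x$.

This paper addresses the three questions. Under the hypotheses of \cite{CD} on
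the $x$-dependence, and for $1\le m<n$, we show that
\[
\|u\|_{L^{\phi_{n/m}(\cdot)}(\Rn)}\le C\|\nabla^m u\|_{L^{\phi(\cdot)}(\Rn)},
\]
where $\phi_{n/m}$ is the sharp conjugate of order $m$. This follows from a
modular inequality in which $\phi_{n/m}$ is optimal among \emph{all} generalized
Young functions.

We then drop (A0), (A1) and (A2). For any two generalized Young functions, a
single condition on balls implies the modular Sobolev inequality. The condition
is also necessary if $\phi$ satisfies the Jensen type inequality considered in
\cite{ADKO}, a modular form of the Muckenhoupt condition. For such a function
$\phi$ of subcritical growth the outcome is simple: the modular inequality with
target $\phi_{n/m}$ holds if and only if $\phi_{n/m}$ satisfies the Jensen type
inequality as well.

Finally, for $\phi$ in this class we determine every admissible target. The
Sobolev space embeds into a Banach function lattice $Y$ if and only if the
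fractional maximal operator of order $m$ maps $Y'$ into $L^{\tp(\cdot)}(\Rn)$.
This yields the smallest lattice target, which can be strictly smaller than
$L^{\phi_{n/m}(\cdot)}(\Rn)$. Thus both the hypotheses and the conclusion of
\eqref{CD} are improved, also for $m=1$. Our necessity results fail without the
Jensen type inequality, and we give no characterization of Sobolev inequalities
outside this class.

The proofs rest on the following fact. If $u$ decays at infinity, then there are
functions $\theta_j\ge0$, with $\sum_{j\in\mathbb Z}\theta_j\le1$, such that the
Riesz potential $I_m$ fulfills
\[
I_m(\theta_j|\nabla^mu|)>c\,2^j\qquad\text{a.e. in }\{|u|>2^j\}.
\]
For $m=1$ this is what Maz'ya's truncation method \cite{Ma} provides. For any
$m$, it turns weak-type estimates for $I_m$ into strong-type Sobolev
inequalities. We derive it from a pointwise version of the boxing argument behind
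the Meyers-Ziemer inequality \cite{MZ} and its weighted first-order forms
\cite{FPW,MPW,BMOPR}. The weak-type estimates are characterized by adapting the
method of Gabidzashvili and Kokilashvili for weighted Lebesgue spaces, see
\cite{KK}.

\section{Generalized Young functions and their Sobolev conjugates}

Throughout, $n\ge2$ and $1\le m<n$. The letters $c,C$ denote positive constants
depending only on $n$ and on the parameters and constants in the hypotheses. We
write $f\approx g$ if $cf\le g\le Cf$, and $\phi\simeq\psi$ if
$\phi(x,ct)\le\psi(x,t)\le\phi(x,Ct)$. The mean value of $f$ over a ball $B$ is
$f_B$, and $\omega_n=|B(0,1)|$.

A function $\phi:\Rn\times[0,\infty)\to[0,\infty]$ is a generalized Young
function if it is measurable in $x$ and, for a.e.\ $x$, the function
$\phi(x,\cdot)$ is convex, left-continuous, zero at $0$, and neither identically
$0$ nor identically $\infty$ on $(0,\infty)$. We set $\phi(x,\infty)=\infty$ and
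$\phi^{-1}(x,s)=\sup\{t:\phi(x,t)\le s\}$ for $s>0$. Then
\begin{gather}
\phi(x,t)\le s\iff t\le\phi^{-1}(x,s),\label{inv}\\
\phi(x,t/\lambda)\le\phi(x,t)/\lambda,\qquad
\phi^{-1}(x,\lambda s)\le\lambda\phi^{-1}(x,s)\qquad\text{for }\lambda\ge1.
\label{conv}
\end{gather}
These properties will be used without mention to move constants in and out of
$\phi$ and $\phi^{-1}$.

Let $\rho_\phi(f)=\int_\Rn\phi(x,|f|)\,dx$. The norm of $L^{\phi(\cdot)}(\Rn)$ is
$\|f\|_\phi=\inf\{\lambda>0:\rho_\phi(f/\lambda)\le1\}$, and $\|f\|_\phi\le1$ if
and only if $\rho_\phi(f)\le1$. The Young conjugate
$\tp(x,t)=\sup_{\tau\geq0}(t\tau-\phi(x,\tau))$ satisfies
\begin{equation}\label{dual}
\phi^{-1}(x,s)\,\tp^{-1}(x,s)\approx s,\qquad
\|g\|_{\tp}\approx\sup_{\rho_\phi(f)\le1}\int_\Rn|fg|\,dx
\end{equation}
for every measurable $g$, see \cite[Chapters 2 and 3]{HH19}.

For a ball $B$ and $\e>0$, set
\[
\tau_\phi(B,\e)=\sup\Big\{f_B:\ f\ge0,\ \int_B\phi(x,f)\,dx\le\e\Big\}.
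\]

\begin{definition}
A generalized Young function $\phi$ satisfies condition
\begin{enumerate}
\item[(N)] if there are $\beta\in(0,1]$ and a null set $Z$ such that
\[
\beta\phi^{-1}(x,s)\le\phi^{-1}(y,s)\qquad
\text{whenever $x,y\notin Z$ and $s|x-y|^n\le1$;}
\]
\item[(J)] if there is $\gamma\in(0,1]$ such that
\[
\int_B\phi\big(x,\gamma\,\tau_\phi(B,\e)\big)\,dx\le\e\qquad
\text{for every ball $B$ and every $\e\in(0,1]$.}
\]
\end{enumerate}
\end{definition}

By \eqref{conv}, the bound $1$ in (N) can be replaced by any constant, at the
expense of changing $\beta$. Condition (J) amounts to the Jensen type inequality
\begin{equation}\label{jensen}
\int_B\phi(x,\gamma f_B)\,dx\le\int_B\phi(x,f)\,dx
\end{equation}
for all $f\ge0$ for which the right-hand side is at most $1$. By \eqref{dual},
its instance $\e=1$ is the Muckenhoupt condition
\begin{equation}\label{A}
\|\chi_B\|_\phi\|\chi_B\|_{\tp}\le C|B|\qquad\text{for every ball }B.
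\end{equation}
For $\phi(x,t)=w(x)t^p$, condition (J) means that $w\in A_p$. For
$\phi(x,t)=t^p+a(x)t^q$ with $1<p<q$, it is equivalent to \eqref{A}, by
\cite[Section 2.4]{ADKO}.

Let us relate (N) to the hypotheses of \cite{CD}. Condition (A0) is
$\phi^{-1}(x,1)\approx1$. Condition (A1) is the inequality
$\beta\phi^{-1}(x,s)\le\phi^{-1}(y,s)$ for a.e.\ $x,y$ in any ball $B$ and
$1\le s\le1/|B|$. Condition (A2) asks that, for each $s_0$, the same inequality
hold for a.e.\ $x,y\in\Rn$ and $h(x)+h(y)\le s\le s_0$, with some $\beta$ and
some $h\in L^1\cap L^\infty$. Under these conditions,
\cite[Proposition 4.2]{HH17} (see also \cite[Section 2]{CD}) provides an explicit
generalized Young function $\overline\phi$ with the following properties:
\begin{itemize}
\item $L^{\overline\phi(\cdot)}(\Rn)=L^{\phi(\cdot)}(\Rn)$, with equivalent norms;
\item $\overline\phi\simeq\phi$ for $t\ge1$, and $\overline\phi\simeq\phi_\infty$
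for $t<1$, where $\phi_\infty(t)=\limsup_{|x|\to\infty}\phi(x,t)$;
\item $\overline\phi$ fulfills the inequality in (A1) for all balls and all
$s\in(0,1/|B|]$.
\end{itemize}
Using the last property for rational balls and rational $s$, together with
\eqref{conv}, one sees that $\overline\phi$ satisfies (N).

The next lemma is a version of \cite[Theorem 4.3.3]{HH19}.

\begin{lemma}\label{NJ}
Condition {\rm(N)} implies condition {\rm(J)}.
\end{lemma}

\begin{proof}
Let $\int_B\phi(y,f)\,dy\le\e\le1$ and $s=\e/|B|$. For a.e.\ $x,y\in B$,
\[
f(y)\le\phi^{-1}\big(y,s+\phi(y,f(y))\big)
\le C\Big(1+\frac{\phi(y,f(y))}s\Big)\phi^{-1}(x,s).
\]
Averaging in $y$ gives $f_B\le2C\phi^{-1}(x,s)$. Hence
$\phi(x,\tau_\phi(B,\e)/(2C))\le s$ a.e.\ in $B$.
\end{proof}

Given $\alpha\in(0,n)$, we write
\[
\kappa=\frac\alpha n,\qquad b=\frac n{n-\alpha},\qquad
\text{so that}\quad \kappa b=b-1.
\]
Assume that
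\begin{equation}\label{zero}
\int_0\Big(\frac t{\phi(x,t)}\Big)^{\frac\alpha{n-\alpha}}dt<\infty
\qquad\text{for a.e. }x.
\end{equation}
In particular, $\phi(x,t)>0$ for $t>0$. As in \cite{CD}, the Sobolev conjugate of
order $\alpha$ is
\[
\phi_{n/\alpha}(x,t)=\phi(x,H^{-1}(x,t)),\qquad
H(x,t)=\Big(\int_0^t\Big(\frac\tau{\phi(x,\tau)}\Big)^{b-1}d\tau\Big)^{1/b},
\]
where $H^{-1}(x,t)=\inf\{\tau:H(x,\tau)\ge t\}\in[0,\infty]$. We do not normalize
$\phi$ in this definition. The conjugate used in \cite{CD} is therefore
$(\overline\phi)_{n/\alpha}$ in our notation. The function $\phi_{n/\alpha}$ is a
generalized Young function, and $\phi_{n/\alpha}^{-1}(x,s)=H(x,\phi^{-1}(x,s))$
by \eqref{inv}.

\begin{lemma}\label{discrete}
Assume \eqref{zero}. Let $s>0$ and $s_k=2^{-k}s$. Then
\begin{equation}\label{sum}
\phi_{n/\alpha}^{-1}(x,s)^b\approx
\sum_{k\ge0}\big(s_k^{-\kappa}\phi^{-1}(x,s_k)\big)^b.
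\end{equation}
In particular, if $\phi$ satisfies {\rm(N)}, then so does $\phi_{n/\alpha}$.
\end{lemma}

\begin{proof}
By \eqref{inv}, the right-hand side equals
\[
b\int_0^{\phi^{-1}(x,s)}t^{b-1}\sum_{k\ge0:\ s_k\ge\phi(x,t)}s_k^{1-b}\,dt,
\]
and the geometric sum is comparable to $\phi(x,t)^{1-b}$.
\end{proof}

\section{Main results}

We denote by $\V$ the space of those $u\in W^{m,1}_{\rm loc}(\Rn)$ such that
$|\nabla^mu|\in L^{\phi(\cdot)}(\Rn)$ and
\begin{equation}\label{decay}
|\{|\nabla^ju|>t\}|<\infty\qquad\text{for $t>0$ and $j=0,\dots,m-1$.}
\end{equation}
Given a generalized Young function $\psi$ and $\sigma>0$, we consider the modular
inequality
\begin{equation}\label{mod}
\int_\Rn\psi\big(x,c\,\e^{-\sigma}|u|\big)\,dx\le\e
\qquad\text{if $\e\in(0,1]$ and $\rho_\phi(\nabla^mu)\le\e$,}
\end{equation}
for $u\in\V$. The value $\sigma=m/n$ is the one compatible with dilations, and
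appears in the Orlicz inequalities of \cite{C97,C06}. The case $\e=1$ of
\eqref{mod} is equivalent to the norm inequality
\begin{equation}\label{norm}
\|u\|_\psi\le C\|\nabla^mu\|_\phi\qquad\text{for }u\in\V.
\end{equation}

\subsection{The inequality of order $m$}

\begin{theorem}\label{T1}{\rm\bf[Sharp Sobolev inequality]}
Let $\phi$ satisfy {\rm(N)}, and \eqref{zero} with $\alpha=m$. Then \eqref{mod}
and \eqref{norm} hold with $\psi=\phi_{n/m}$ and $\sigma=m/n$, with constants
depending only on $n$ and $\beta$.

Conversely, let $\psi$ be a generalized Young function such that either
\begin{enumerate}
\item[(i)] inequality \eqref{mod} holds with $\sigma=m/n$, or
\item[(ii)] inequality \eqref{norm} holds and $\psi$ satisfies {\rm(N)}.
\end{enumerate}
Then
\begin{equation}\label{opt}
\psi(x,ct)\le\phi_{n/m}(x,t)\qquad\text{for a.e. $x$ and every $t\ge0$.}
\end{equation}
\end{theorem}

\begin{remark}
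Suppose that $\phi$ satisfies (A0), (A1), (A2) and
$\int_0(t/\phi_\infty(t))^{m/(n-m)}dt<\infty$. Theorem \ref{T1}, applied to
$\overline\phi$, gives
\[
\V\hookrightarrow L^{(\overline\phi)_{n/m}(\cdot)}(\Rn).
\]
For $m=1$ this is the main theorem of \cite{CD}. By part (ii), applied to
$\overline\psi$, this target embeds into every other target
$L^{\psi(\cdot)}(\Rn)$ such that $\psi$ satisfies (A0), (A1), (A2).
\end{remark}

\subsection{Inequalities without pointwise regularity}

For $B=B(x_0,r)$ and $\e>0$, define
\[
\Lambda_\alpha(B,\e)=\sup\Big\{\int_\Rn\frac{f(y)\,dy}{(r+|x_0-y|)^{n-\alpha}}:
\ f\ge0,\ \rho_\phi(f)\le\e\Big\}.
\]
By \eqref{dual}, this is comparable to the norm of $(r+|x_0-\cdot|)^{\alpha-n}$
associated with the Young conjugate of $\phi/\e$. The condition that replaces
(A0), (A1), (A2) reads
\begin{equation}\label{B}
\int_B\psi\big(x,c\,\e^{-\sigma}\Lambda_\alpha(B,\e)\big)\,dx\le\e
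\qquad\text{for every ball $B$ and every $\e\in(0,1]$.}
\end{equation}

\begin{theorem}\label{T2}{\rm\bf[A criterion on balls]}
Let $\phi,\psi$ be any generalized Young functions, let $\sigma>0$ and $\alpha=m$.
\begin{enumerate}
\item[(i)] Condition \eqref{B} implies \eqref{mod}, and hence \eqref{norm}.
\item[(ii)] If $\phi$ satisfies {\rm(J)}, then \eqref{mod} implies \eqref{B}, and
\eqref{norm} implies the case $\e=1$ of \eqref{B}.
\item[(iii)] If \eqref{zero} holds, then \eqref{B} with $\sigma=m/n$ implies
\eqref{opt}.
\end{enumerate}
\end{theorem}

We call $\phi$ subcritical if there are $L\ge1$ and $p\in[1,n/m)$ such that
\begin{equation}\label{sub}
\phi(x,\lambda t)\le L\lambda^p\phi(x,t)\qquad
\text{for a.e. $x$, $t\ge0$ and $\lambda\ge1$.}
\end{equation}
This entails \eqref{zero} with $\alpha=m$. For weighted powers, the next
criterion reduces to the condition of Muckenhoupt and Wheeden \cite{MW}.

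\begin{theorem}\label{T3}{\rm\bf[Subcritical growth]}
Let $\phi$ be subcritical, $\psi=\phi_{n/m}$, $\alpha=m$ and $\sigma=m/n$. Then
\eqref{B} holds if and only if both $\phi$ and $\phi_{n/m}$ satisfy {\rm(J)}.
Consequently, if $\phi$ satisfies {\rm(J)}, then \eqref{mod} holds if and only if
$\phi_{n/m}$ satisfies {\rm(J)}.
\end{theorem}

\subsection{The optimal target}

By a Banach function lattice we mean a normed function lattice $Y$ on $\Rn$ which
contains an a.e.\ positive function and has the Fatou property. Its associate
norm is $\|g\|_{Y'}=\sup_{\|u\|_Y\le1}\int|ug|$. The Lorentz-Luxemburg theorem
\cite[\S71]{Z} states that $Y''=Y$ with equal norms. Set
\[
\M_mg(x)=\sup_{r>0}r^{m-n}\int_{B(x,r)}|g|\,dy,\qquad
\|u\|_X=\sup\Big\{\int_\Rn|ug|\,dx:\ \|\M_mg\|_{\tp}\le1\Big\}.
\]

\begin{theorem}\label{T4}{\rm\bf[Optimal lattice target]}
For every generalized Young function $\phi$,
\begin{equation}\label{X}
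\|u\|_X\le C\|\nabla^mu\|_\phi\qquad\text{for }u\in\V.
\end{equation}
Assume that $\phi$ satisfies {\rm(J)}. Then, for every measurable $g$,
\begin{equation}\label{two}
\sup\Big\{\int_\Rn|ug|\,dx:\ u\in\V,\ \|\nabla^mu\|_\phi\le1\Big\}
\approx\|\M_mg\|_{\tp},
\end{equation}
and the following are equivalent for any Banach function lattice $Y$:
\begin{enumerate}
\item[(a)] $\V\hookrightarrow Y$;
\item[(b)] $\M_m:Y'\to L^{\tp(\cdot)}(\Rn)$ is bounded;
\item[(c)] $\|u\|_Y\le C\|u\|_X$ for every measurable $u$.
\end{enumerate}
If $(1+|x|)^{m-n}\in L^{\tp(\cdot)}(\Rn)$, then $\|\cdot\|_X$ defines a Banach
function lattice, which is the smallest one fulfilling {\rm(a)}. Otherwise,
{\rm(a)} fails for every $Y$.
\end{theorem}

For $\phi=t^p$ with $1<p<n/m$, formula \eqref{two} corresponds to the equivalence
of the $L^{p'}$ norms of $I_mg$ and $\M_mg$ from \cite{MW}. For $\phi=t$ it
corresponds to the trace theorems of \cite{MZ,Ma}. A related first-order result
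in Orlicz spaces, in terms of Wolff potentials, is proved in \cite{CGZ}.

As an illustration, we deduce an inequality of Fefferman-Phong type \cite{F}.

\begin{corollary}\label{FP}{\rm\bf[Hardy type inequalities]}
Let $\phi$ satisfy {\rm(N)} and \eqref{sub}, and let $p<r\le n/m$. If
$|B|^{m/n}((|w|^r)_B)^{1/r}\le1$ for every ball $B$, then
\[
\|wu\|_\phi\le C\|\nabla^mu\|_\phi\qquad\text{for }u\in\V.
\]
\end{corollary}

\begin{remark}
For $r<n/m$, a multiple of any $w\in L^{n/m,\infty}(\Rn)$ is admissible, for
instance of $w=|x|^{-m}$. When $\phi=t^p$ one recovers the classical target
$L^p(|x|^{-mp}dx)$, which does not contain $L^{np/(n-mp)}(\Rn)$. Hence $X$ can be
strictly smaller than $L^{\phi_{n/m}(\cdot)}(\Rn)$, and the assumption (N) on
$\psi$ cannot be removed from Theorem \ref{T1}(ii).
\end{remark}

We close this section with two applications, and with two examples showing that
the hypotheses above are needed.

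\begin{example}{\bf[Variable exponents]}
Let $\phi(x,t)=t^{p(x)}$, where $p:\Rn\to[1,\infty)$ is bounded and log-H\"older
continuous, with logarithmic decay to $p_\infty<n/m$. Theorem \ref{T1} applies to
$\overline\phi$. For fixed $x$ and large $t$, the conjugate is equivalent to
$t^{np(x)/(n-mp(x))}$, to $\exp(t^{n/(n-m)})$, or to $\infty$, according to
whether $p(x)$ is smaller than, equal to, or larger than $n/m$. The same exponent
may attain the value $1$ and cross the value $n/m$.
\end{example}

\begin{example}{\bf[Rough double-phase functions]}
Let $\phi(x,t)=t^p+a(x)t^q$ satisfy \eqref{A}, with $1<p<q<n/m$. The coefficient
$a\geq0$ may be discontinuous and unbounded. Let $p^*=np/(n-mp)$ and
$q^*=nq/(n-mq)$. By \eqref{subinv} below,
\[
\phi_{n/m}(x,t)\simeq\psi(x,t)=t^{p^*}+a(x)^{q^*/q}t^{q^*}.
\]
In this case the \emph{norm} inequality \eqref{norm} holds if and only if $\psi$
satisfies \eqref{A}. Indeed, \eqref{A} and (J) are equivalent for double-phase
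functions, so sufficiency follows from Theorem \ref{T3}. Necessity follows from
Theorem \ref{T2}(ii) and Lemma \ref{MWlem}(i), with $\e=1$.
\end{example}

\begin{example}{\bf[Condition (J) is needed for necessity]}
Let $m=1$, $n'=n/(n-1)$ and $\phi(x,t)=|x|t$, so that $\phi_n(x,t)=(|x|t)^{n'}$.
If $u$ satisfies \eqref{decay}, then
$|u(r\nu)|\le\int_r^\infty|\nabla u(t\nu)|\,dt$ along a.e.\ ray. Therefore
$n\int|u|\le\int|x||\nabla u|$. Apply the Gagliardo-Nirenberg inequality to
$\zeta(x/R)|x|u$, where $\zeta$ is a cut-off function, and let $R\to\infty$. This
gives $\||x|u\|_{L^{n'}}\le C\int|x||\nabla u|$, which is \eqref{mod} with
$\psi=\phi_n$ and $\sigma=1/n$. However, $\Lambda_1\equiv\infty$, and both
\eqref{B} and \eqref{two} fail.
\end{example}

\begin{example}{\bf[Theorem \ref{T3} fails at critical growth]}
We use a logarithmic weight of the kind studied in \cite{CR}. Let $m=1$,
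$\ell(x)=\log(e+1/|x|)$, $w=\ell^{1/n'}$ and
$\phi(x,t)=\max\{w(x)t,(w(x)t)^n\}$. A computation gives
$\phi_n(x,t)\simeq\psi(x,t)=\exp(\ell(x)t^{n'})-1$.

Both $\phi$ and $\psi$ satisfy (J). To see this, let $B$ have radius $r$, and let
$\ell_0=\inf_B\ell\ge1$. If ${\rm dist}(0,B)\ge r$, then $\ell\le3\ell_0$ in $B$
and Jensen's inequality suffices. Otherwise $B\subset B(0,3r)$, and hence
\[
\ell_0\ge\log\Big(e+\frac1{3r}\Big),\qquad
\ell(x)\le\ell_0+\log\frac{3r}{|x|}\quad\text{in }B.
\]
Thus $(w^n)_B\le C\inf_Bw^n$, which gives \eqref{jensen} for $\phi$. Next,
suppose that $(\psi(\cdot,f))_B\le s\le1/|B|$. By Jensen's inequality,
$\lambda=(f_B)^{n'}$ fulfills $e^{\ell_0\lambda}-1\le s$, whence $\lambda\le C$.
For small $\gamma$ we have $\mu=\gamma^{n'}\lambda\le1$, so that
$((3r/|x|)^\mu)_B\le C^\mu$ and
\[
(\psi(\cdot,\gamma f_B))_B\le e^{C\mu\ell_0}-1\le s.
\]

On the other hand, let $u=\log\log\log(1/|x|)$ for $|x|<e^{-e}$, and $u=0$
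elsewhere. Then $\rho_\phi(\nabla u)<\infty$, whereas
$\psi(x,cu)\ge|x|^{-(cu)^{n'}}-1$ is not integrable for any $c>0$. Hence
\eqref{norm} fails.
\end{example}

\section{Weak-type estimates for Riesz potentials}

For $f\ge0$ and $\alpha\in(0,n)$, let
$I_\alpha f(x)=\int_\Rn f(y)|x-y|^{\alpha-n}dy$. The following result makes no
assumption on $\phi$ or $\psi$. Together with Lemma \ref{upper}, it recovers the
weak-type inequality of \cite[Section 4]{CD}.

\begin{theorem}\label{weak}{\rm\bf[Characterization of weak-type inequalities]}
Let $\phi,\psi$ be generalized Young functions, $\alpha\in(0,n)$ and $\sigma>0$.
Then \eqref{B} holds if and only if there is $c>0$ such that
\begin{equation}\label{W}
\int_{\{I_\alpha f>t\}}\psi(x,c\,\e^{-\sigma}t)\,dx\le\rho_\phi(f)
\end{equation}
whenever $t>0$, $\e\in(0,1]$, $f\ge0$ and $\rho_\phi(f)\le\e$.
\end{theorem}

\begin{proof}
If $x\in B=B(x_0,r)$, then
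$I_\alpha f(x)\ge\int f(y)(r+|x_0-y|)^{\alpha-n}dy$. Thus \eqref{W} yields
$\int_B\psi(x,c\e^{-\sigma}t)\,dx\le\e$ for all $t<\Lambda_\alpha(B,\e)$.
Condition \eqref{B} follows by monotone convergence.

Conversely, assume \eqref{B}. Fix $T>0$ and set $d\nu=\psi(x,T)\,dx$. By
\eqref{B} and the monotonicity of $\psi$,
\begin{equation}\label{impl}
\e'\in(0,1],\quad\nu(B)>\e'\quad\Longrightarrow\quad
\Lambda_\alpha(B,\e')\le CT(\e')^\sigma.
\end{equation}
Let $\rho_\phi(f)\le\e$. Choose $h>0$ so that $d\mu=(\phi(x,f)+h)\,dx$ has total
mass $2\e$. Let $E$ be the set of points $x$ such that
$\nu(B(x,r))\le\mu(B(x,r))$ for some $r>0$. By Besicovitch's theorem, each
bounded subset of $E$ is covered by countably many of these balls with bounded
overlap. (If the radii are unbounded, one ball suffices.) Hence every measurable
subset of $E$ has $\nu$-measure at most $C\e$.

Let $x\notin E$. Set $r_{-1}=\infty$, and define $r_k$ for $k\ge0$ by
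$\mu(B(x,r_k))=2^{-k}\e$. Since $h>0$, we have $r_k\to0$. The annulus
$S_k=\{r_k\le|x-y|<r_{k-1}\}$ satisfies
\[
\rho_\phi(f\chi_{S_k})\le\mu(S_k)=2^{-k}\e<\nu(B(x,r_k)).
\]
Since $r_k+|x-y|\le2|x-y|$ in $S_k$, property \eqref{impl} gives
\[
I_\alpha f(x)\le2^n\sum_{k\ge0}\Lambda_\alpha(B(x,r_k),2^{-k}\e)
\le C_1T\e^\sigma.
\]
The choice $T=t/(C_1\e^\sigma)$ yields $\{I_\alpha f>t\}\subset E$. This proves
\eqref{W} with $\e$ on the right-hand side. To obtain \eqref{W} itself, apply
this bound with $\e'\in(0,\e]$ in place of $\e$, and let
$\e'\downarrow\rho_\phi(f)$.
\end{proof}

The remaining lemmas of this section compare $\Lambda_\alpha$ with the Sobolev
conjugate.

\begin{lemma}\label{upper}
Assume {\rm(N)} and \eqref{zero}. For a.e.\ $x$, all $r>0$ and all $\e\in(0,1]$,
\begin{equation}\label{up}
\Lambda_\alpha(B(x,r),\e)\le C\e^\kappa\phi_{n/\alpha}^{-1}(x,\e r^{-n}).
\end{equation}
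Consequently, \eqref{B} holds with $\psi=\phi_{n/\alpha}$ and $\sigma=\kappa$.
\end{lemma}

\begin{proof}
Let $f\geq0$ with $\rho_\phi(f)\le\e$. Set $s_k=2^{-k}\e r^{-n}$ and
\[
g(y)=\phi(y,f(y)),\qquad w(y)=\frac\e{(r+|x-y|)^n},\qquad h=\min\{g,w\}.
\]
The kernel in the definition of $\Lambda_\alpha$ is $K=(w/\e)^{1-\kappa}$. The
sets $F_k=\{s_{k+1}<h\le s_k\}$, $k\ge0$, partition $\{f>0\}$ up to a null set.
Since $h(y)|x-y|^n\le1$, condition (N) implies that, for a.e.\ $y\in F_k$,
\[
f(y)\le\frac gh\,\phi^{-1}(y,h)\le\frac{2g}{\beta s_k}\,\phi^{-1}(x,s_k).
\]
Let $\e_k=\int_{F_k}g$, so that $|F_k|\le2\e_k/s_k$. In $F_k$, either $g\le s_k$
or $w\le s_k$. Using $\int_F|x-y|^{\alpha-n}dy\le C|F|^\kappa$ and $\e_k\le\e$,
we obtain
\[
\int_{F_k}gK\,dy\le Cs_k|F_k|^\kappa+\e_k(s_k/\e)^{1-\kappa}
\le Cs_k^{1-\kappa}\e_k^\kappa.
\]
Therefore $\int fK\le C\sum_ks_k^{-\kappa}\phi^{-1}(x,s_k)\,\e_k^\kappa$. Since
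$\sum_k\e_k\le\e$, H\"older's inequality and \eqref{sum} give \eqref{up}.

If $B$ has radius $r$ and $x\in B$, then
$\Lambda_\alpha(B,\e)\le2^n\Lambda_\alpha(B(x,r),\e)$. Hence
$\phi_{n/\alpha}(x,c\e^{-\kappa}\Lambda_\alpha(B,\e))\le\e/|B|$ a.e.\ in $B$, and
\eqref{B} follows.
\end{proof}

\begin{lemma}\label{lower}
Assume \eqref{zero}. For a.e.\ $x$ and every $s>0$, the inequality
\begin{equation}\label{low}
\Lambda_\alpha(B(x,r),sr^n)\ge c\,(sr^n)^\kappa\phi_{n/\alpha}^{-1}(x,s)
\end{equation}
holds for all sufficiently small $r$, with $c=c(n,\alpha)$. If $\phi$ satisfies
{\rm(N)}, then it holds whenever $sr^n\le1$, with $c=c(n,\alpha,\beta)$.
\end{lemma}

\begin{proof}
Let $A=\phi(x,\cdot)$, $t_0=\phi^{-1}(x,s)$ and $\Gamma=\phi_{n/\alpha}^{-1}(x,s)$.
Thus $\Gamma^b=\int_0^{t_0}(t/A(t))^{b-1}dt$. Define
\[
R(t)^n=1+s\,\Gamma^{-b}\Big(\frac t{A(t)}\Big)^b,\qquad
F=\int_0^{t_0}\chi_{B(0,R(t))}\,dt.
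\]
The function $R$ is non-increasing, and $A(F/2)\le\int_0^FA(t)t^{-1}dt$. Hence
\[
\int_\Rn A(F/2)\,dz\le\omega_n\int_0^{t_0}R(t)^n\frac{A(t)}t\,dt
\le\omega_n(A(t_0)+s)\le2\omega_ns.
\]
Since $R\ge1$ and $\kappa b=b-1$,
\[
\int_\Rn\frac{F(z)\,dz}{(1+|z|)^{n-\alpha}}\ge c\int_0^{t_0}R(t)^\alpha dt
\ge c\,s^\kappa\Gamma.
\]
As $F$ is radially non-increasing, a multiple $G=c(n)F\le F$ fulfills
\begin{equation}\label{G}
\int_\Rn A(G)\,dz\le s,\qquad A(G(z))|z|^n\le s,\qquad
\int_\Rn\frac{G(z)\,dz}{(1+|z|)^{n-\alpha}}\ge c\,s^\kappa\Gamma.
\end{equation}
If (N) holds and $sr^n\le1$, the second inequality in \eqref{G} implies that
$\phi(x+rz,\beta G(z))\le A(G(z))$ for a.e.\ $z$. The trial function
$f(x+rz)=\beta G(z)$ then gives \eqref{low}.

In general, let $x$ be a point of approximate continuity of all the functions
$\phi^{-1}(\cdot,2^k)$, $k\in\mathbb Z$. Set
$S_r=\{z:\phi(x+rz,G(z)/4)\le A(G(z))\}$. This set contains $\{G=0\}$. It also
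contains every $z$ such that, for some $k$,
\[
2^k\le A(G(z))<2^{k+1}\quad\text{and}\quad
\phi^{-1}(x+rz,2^k)\ge\tfrac12\phi^{-1}(x,2^k).
\]
Thus $\chi_{S_r}\to1$ in measure on bounded sets as $r\to0$. Now use the trial
function $f(x+rz)=G(z)\chi_{S_r}(z)/4$, together with \eqref{G} and Fatou's lemma.
\end{proof}

\begin{lemma}\label{MWlem}
Assume \eqref{sub} with $p<n/\alpha$. Let $\psi=\phi_{n/\alpha}$ and $\sigma=\kappa$.
\begin{enumerate}
\item[(i)] If the inequality in \eqref{B} holds for some $B$ and $\e$, then both
$\phi$ and $\psi$ satisfy the inequality in {\rm(J)} for the same $B$ and $\e$.
\item[(ii)] If $\phi$ and $\psi$ satisfy {\rm(J)}, then \eqref{B} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sub}, $\phi^{-1}(x,\theta s)\le(L\theta)^{1/p}\phi^{-1}(x,s)$ for
$\theta\le1$. So the series in \eqref{sum} is comparable to its first term, and
\begin{equation}\label{subinv}
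\psi^{-1}(x,s)\approx s^{-\kappa}\phi^{-1}(x,s).
\end{equation}
With $\delta=1/p-\kappa>0$, it follows that
$\psi^{-1}(x,\theta s)\le C\theta^\delta\psi^{-1}(x,s)$, and hence
\begin{equation}\label{d2}
\psi(x,\lambda t)\le C\lambda^{1/\delta}\psi(x,t)\qquad\text{for }\lambda\ge1.
\end{equation}
Given $B$ and $\e$, let $s=\e/|B|$, $\tau_\phi=\tau_\phi(B,\e)$ and
$\tau_\psi=\tau_\psi(B,\e)$.

(i) Applying \eqref{subinv} at the level $s+\psi(x,t)$ gives
\begin{equation}\label{pp}
\phi(x,cs^\kappa t)\le s+\psi(x,t).
\end{equation}
In particular, $\tau_\psi\le Cs^{-\kappa}\tau_\phi$. Since
$\Lambda_\alpha(B,\e)\ge c|B|^\kappa\tau_\phi$, the assumption implies that
$\int_B\psi(x,cs^{-\kappa}\tau_\phi)\,dx\le\e$. This proves the claim for $\psi$
and, by \eqref{pp}, also for $\phi$.

(ii) By (J) and Chebyshev's inequality, $\gamma\tau_\phi\le\phi^{-1}(x,2s)$ on at
least half of $B$. The trial function $\psi^{-1}(\cdot,s)$ and \eqref{subinv}
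then show that $\tau_\psi\ge cs^{-\kappa}\tau_\phi$. Applying this to the balls
$2^kB$, and writing $\tau_k=\tau_\psi(2^kB,\e)$, we find
\begin{equation}\label{tails}
\Lambda_\alpha(B,\e)\le C\sum_{k\ge0}|2^kB|^\kappa\tau_\phi(2^kB,\e)
\le C\e^\kappa\sum_{k\ge0}\tau_k.
\end{equation}
Fix $k$ and let $d\nu=\psi(x,\gamma\tau_k)\,dx$, so that $\nu(2^kB)\le\e$. For
$1\le j\le k$, apply \eqref{jensen} for $\psi$, in the ball $2^jB$, to
$f=\gamma\tau_k\chi_{2^jB\setminus2^{j-1}B}$. By \eqref{d2}, this gives
$\nu(2^jB)\le C\nu(2^jB\setminus2^{j-1}B)$. Hence
$\nu(2^{j-1}B)\le\theta\,\nu(2^jB)$ for a constant $\theta\in(0,1)$, and
$\nu(B)\le\theta^k\e$. Another use of \eqref{d2} yields
\[
\int_B\psi(x,c\,\theta^{-\delta k}\tau_k)\,dx\le\e\qquad\text{for }k\ge0.
\]
By convexity, with weights proportional to $\theta^{\delta k}$, we obtain
$\int_B\psi(x,c\sum_k\tau_k)\,dx\le\e$. Together with \eqref{tails}, this is
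\eqref{B}.
\end{proof}

\section{Proof of the Sobolev inequalities}

Our starting point is a refinement of the bound $|u|\le CI_m(|\nabla^mu|)$, in
which each point $y$ acts essentially at one scale $\delta(y)$ only.

\begin{lemma}\label{point}
Let $u\in W^{m,1}_{\rm loc}(\Rn)$ satisfy \eqref{decay}. There is a measurable
function $\delta:\Rn\to(0,\infty)$ such that
\begin{equation}\label{pw}
|u(x)|\le C\int_\Rn\frac{\delta(y)\,|\nabla^mu(y)|}{(\delta(y)+|x-y|)^{n-m+1}}\,dy
\qquad\text{for a.e. }x.
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in W^{1,1}_{\rm loc}(\Rn)$ be nonnegative, with $|\{v>t\}|<\infty$ for
$t>0$. For a dyadic cube $Q$, denote its side length by $\ell_Q$ and its parent
by $Q'$. Set
\[
\lambda_Q=\inf\{t\ge0:|Q\cap\{v>t\}|\le2^{-n-1}|Q|\},\qquad
\mu_Q=\sup_{R\supseteq Q}\lambda_R,
\]
where $R$ ranges over dyadic cubes. Then
\begin{equation}\label{quant}
|Q\cap\{v>\lambda_Q\}|\le2^{-n-1}|Q|\le|Q\cap\{v\ge\lambda_Q\}|.
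\end{equation}
The decay of $v$ implies that $\lambda_Q\to0$ and $\mu_Q\to0$ as $|Q|\to\infty$.
At Lebesgue points $x$, $\lambda_Q\to v(x)$ as $Q$ shrinks to $x$. Hence
$v\le\sum_Q(\mu_Q-\mu_{Q'})\chi_Q$ a.e. The sets
\[
E_Q=Q\cap\{\mu_{Q'}<v<\mu_Q\}
\]
are pairwise disjoint, because $\mu_{Q'}\ge\mu_R$ if $Q\subsetneq R$.

Suppose that $\mu_Q>\mu_{Q'}$, so that $\mu_Q=\lambda_Q$. Let
$w=\min\{(v-\mu_{Q'})_+,\mu_Q-\mu_{Q'}\}$. By \eqref{quant} for $Q'$, the
function $w$ vanishes on at least half of $Q$. By \eqref{quant} for $Q$ and the
Poincar\'e inequality,
\[
2^{-n-1}|Q|(\mu_Q-\mu_{Q'})\le\int_Qw\,dy\le C\ell_Q\int_{E_Q}|\nabla v|\,dy.
\]
Consequently,
\begin{equation}\label{box}
v\le C\sum_Q\Big(\ell_Q^{1-n}\int_{E_Q}|\nabla v|\,dy\Big)\chi_Q
\qquad\text{a.e.}
\end{equation}
Since the sets $E_Q\subset Q$ are disjoint, this implies $v\le CI_1(|\nabla v|)$.

Apply the last inequality to $v=|\nabla^ju|$ for $0\le j\le m-2$. The composition
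formula for Riesz potentials gives $|u|\le CI_{m-1}(|\nabla^{m-1}u|)$, where
$I_0$ is the identity. Now insert \eqref{box} with $v=|\nabla^{m-1}u|$, and use
\[
I_{m-1}\chi_Q(x)\le C\ell_Q^n(\ell_Q+|x-y|)^{m-1-n}
\qquad\text{for $x\in\Rn$ and $y\in Q$.}
\]
Inequality \eqref{pw} follows, with $\delta=\ell_Q$ in $E_Q$ and $\delta=1$
outside $\bigcup_QE_Q$.
\end{proof}

The next lemma is the substitute for truncation.

\begin{lemma}\label{trunc}
Let $u$ be as in Lemma \ref{point} and let $f=|\nabla^mu|$. Assume that
$\int_\Rn f(y)(1+|y|)^{m-n}dy<\infty$. Then there are measurable functions
$\theta_j\ge0$ such that $\sum_{j\in\mathbb Z}\theta_j\le1$ and
\[
I_m(\theta_jf)>c\,2^j\qquad\text{a.e. in }\{|u|>2^j\},\quad j\in\mathbb Z.
\]
\end{lemma}

\begin{proof}
There are $N=3^n$ dyadic lattices $\mathcal D_1,\dots,\mathcal D_N$ such that
every ball of radius $r$ lies in a cube of one of them with side length at most
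$Cr$, see \cite{LN}. For $Q\in\mathcal D_i$, set
\[
w_Q=\frac{\delta}{\ell_Q}\,\chi_{Q\cap\{\delta\le\ell_Q\}},\qquad
a_Q=\ell_Q^{m-n}\int_\Rn w_Qf\,dy,\qquad
U_i=\sum_{Q\in\mathcal D_i}a_Q\chi_Q.
\]
Summing a geometric series gives $\sum_{Q\in\mathcal D_i}w_Q\le2$. Given $x$ and
$y$, choose a cube $Q$ as above for the ball $B(y,\delta(y)+|x-y|)$. The kernel
in \eqref{pw} is then at most $C\ell_Q^{m-n}w_Q(y)\chi_Q(x)$. Hence
$|u|\le C_0\max_iU_i$ a.e.

For $Q\in\mathcal D_i$, let $S_Q=\sum_{R\in\mathcal D_i,\,R\supseteq Q}a_R$. This
series converges by the assumption on $f$. Thus, for each $x$ and $i$, the
intervals $J_Q=(S_Q-a_Q,S_Q]$ with $x\in Q\in\mathcal D_i$ are disjoint and cover
$(0,U_i(x))$. Define
\[
L_j=\Big(\frac{2^{j-1}}{C_0},\frac{2^j}{C_0}\Big],\qquad
p_{Q,j}=\frac{|J_Q\cap L_j|}{a_Q},\qquad
\theta_j=\frac1{2N}\sum_{i=1}^N\sum_{Q\in\mathcal D_i}p_{Q,j}w_Q,
\]
with $p_{Q,j}=0$ if $a_Q=0$. Since $\sum_jp_{Q,j}\le1$, we have
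$\sum_j\theta_j\le1$. For a.e.\ $x$ with $|u(x)|>2^j$, there is $i$ such that
$L_j\subset(0,U_i(x))$. As $\ell_Q^{m-n}\le C|x-y|^{m-n}$ for $x,y\in Q$, we
conclude that
\[
\frac{2^{j-1}}{C_0}=\sum_{x\in Q\in\mathcal D_i}p_{Q,j}a_Q
\le CI_m(\theta_jf)(x).\qedhere
\]
\end{proof}

All our necessity results rely on the following construction of trial functions.
It is in the spirit of Netrusov's atomic approach to capacities, see
\cite[Chapter 4]{AH}.

\begin{lemma}\label{major}
Assume {\rm(J)}. Let $f_k\ge0$, with $k$ in a finite subset of $\mathbb Z$, be
bounded functions with bounded support such that
$\sum_k\rho_\phi(f_k)\le\e\le1$. Then there is $u\in\V$ such that
$\rho_\phi(\nabla^mu)\le\e$ and
\[
u(x)\ge c\sum_k2^{k(n-m)}\int_{B(x,2^{-k})}f_k\,dy\qquad\text{for }x\in\Rn.
\]
\end{lemma}

\begin{proof}
Let $g_k$ be the convolution of $f_k$ with $2^{kn}(1+|2^kx|^2)^{-n}$. The form of
this kernel implies that
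\begin{gather}
g_k(x)\ge c\,2^{kn}\int_{B(x,2^{-k})}f_k\,dy,\qquad
|\nabla^ig_k|\le C2^{ki}g_k\quad\text{for }i\le m,\label{g1}\\
g_k(x)\le Cg_k(y)\qquad\text{if }|x-y|\le2^{-k}.\label{g2}
\end{gather}
Let $T_rf(x)=f_{B(x,r)}$. Cover $\Rn$ by balls $B$ of radius $r$ whose doubles
have bounded overlap. Since $T_rf\le2^nf_{2B}$ in $B$, inequality \eqref{jensen}
gives $\rho_\phi(cT_rf)\le\rho_\phi(f)$ whenever $f\geq0$ and $\rho_\phi(f)\le1$.
Moreover, $g_k\le C\sum_{i\ge0}2^{-in}T_{2^{i-k}}f_k$. By convexity,
\begin{equation}\label{g3}
\rho_\phi(cg_k)\le\rho_\phi(f_k).
\end{equation}

Consider the sets
\[
R_k=\{x:\ 2^{-k/2}g_k(x)\ge2^{-j/2}g_j(x)\text{ for all }j\le k\}.
\]
Choose smooth functions $0\le\zeta_k\le1$ which equal $1$ in $R_k$, are supported
in the $2^{-k}$-neighborhood of $R_k$, and satisfy
$|\nabla^i\zeta_k|\le C2^{ki}$ for $i\le m$. Define
\[
v=\sum_k2^{-km}\zeta_kg_k.
\]
This function and its derivatives up to order $m$ tend to $0$ at infinity.

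Given $x$ and $k$, let $j$ maximize $2^{-j/2}g_j(x)$ among the indices $j\le k$.
Then $x\in R_j$, and
\[
2^{-km}g_k(x)\le2^{-(k-j)(m-1/2)}\,2^{-jm}\zeta_j(x)g_j(x).
\]
Summing over $k$ shows that $\sum_k2^{-km}g_k\le Cv$. By \eqref{g1}, $v$
satisfies the required lower bound.

Next, given $x$, let $k$ be the largest index such that
$x\in{\rm supp}\,\zeta_k$. There is $y\in R_k$ with $|x-y|\le2^{-k}$. By
\eqref{g2}, $g_j(x)\le C2^{(j-k)/2}g_k(x)$ for $j\le k$. Hence, by \eqref{g1},
\[
|\nabla^mv(x)|\le C\sum_{j\le k}g_j(x)\le Cg_k(x).
\]
Thus $|\nabla^mv|\le C\max_kg_k$, and \eqref{g3} gives
$\rho_\phi(c\nabla^mv)\le\sum_k\rho_\phi(f_k)\le\e$. Take $u=cv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Let $f=|\nabla^mu|$, with $\rho_\phi(f)\le\e\le1$. Condition \eqref{B} forces
$\Lambda_m(B(0,1),1)<\infty$, so Lemma \ref{trunc} applies. By that lemma and
Theorem \ref{weak}, for sufficiently small $c'$,
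\begin{align*}
\int_\Rn\psi(x,c'\e^{-\sigma}|u|)\,dx
&\le\sum_{j\in\mathbb Z}\int_{\{I_m(\theta_jf)>c2^j\}}
\psi(x,c'\e^{-\sigma}2^{j+1})\,dx\\
&\le\sum_{j\in\mathbb Z}\rho_\phi(\theta_jf)
\le\int_\Rn\sum_{j\in\mathbb Z}\theta_j\,\phi(x,f)\,dx\le\e.
\end{align*}

(ii) Fix $B=B(x_0,r)$ and $\e\in(0,1]$. Let $f\ge0$ be bounded, with bounded
support and $\rho_\phi(f)\le\e$. Let $f_k$ be the restriction of $f$ to the set
$\{y:2^{-k-1}<r+|x_0-y|\le2^{-k}\}$. This set is contained in $B(x,2^{-k})$ for
every $x\in B$. Hence the function $u$ from Lemma \ref{major} satisfies
\[
u\ge c\int_\Rn\frac{f(y)\,dy}{(r+|x_0-y|)^{n-m}}\qquad\text{in }B.
\]
Insert $u$ in \eqref{mod} and take the supremum over $f$. By monotone
convergence, we obtain the inequality in \eqref{B} for the same $\e$. This proves
both assertions.

(iii) Let $x$ be as in Lemma \ref{lower}, and also a Lebesgue point of
$\min\{\psi(\cdot,t),k\}$ for all rational $t>0$ and all $k\in\mathbb N$. Fix
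$s>0$. By \eqref{B} with $\e=sr^n$, and by \eqref{low},
\[
\frac1{|B(x,r)|}\int_{B(x,r)}\psi\big(y,c\,\phi_{n/m}^{-1}(x,s)\big)\,dy\le s
\]
for small $r$. Letting $r\to0$ shows that $\psi(x,t)\le s$ for all rational
$t\le c\,\phi_{n/m}^{-1}(x,s)$. Thus $c\,\phi_{n/m}^{-1}(x,s)\le\psi^{-1}(x,s)$
for all $s>0$, which is \eqref{opt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The inequalities follow from Lemma \ref{upper} and Theorem \ref{T2}(i). By Lemma
\ref{NJ}, $\phi$ satisfies (J). In case (i), inequality \eqref{opt} is then a
consequence of parts (ii) and (iii) of Theorem \ref{T2}.

In case (ii), let $s>0$ and $B=B(x,s^{-1/n})$. By Theorem \ref{T2}(ii) and Lemma
\ref{lower}, for $x$ outside a null set independent of $s$,
\[
\int_B\psi\big(y,c\,\phi_{n/m}^{-1}(x,s)\big)\,dy\le1.
\]
Hence $\phi_{n/m}^{-1}(x,s)\le C\psi^{-1}(y,s)$ for $y$ in a subset of $B$ of
positive measure. Condition (N) for $\psi$ allows us to replace $y$ by $x$, and
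\eqref{opt} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Combine Lemma \ref{MWlem} with parts (i) and (ii) of Theorem \ref{T2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For $\delta>0$ and $y\in\Rn$,
\[
\int_\Rn\frac{\delta\,|g(x)|\,dx}{(\delta+|x-y|)^{n-m+1}}
\le C\sum_{i\ge0}2^{-i}(2^i\delta)^{m-n}\int_{B(y,2^i\delta)}|g|\,dx
\le C\M_mg(y).
\]
Lemma \ref{point} and Fubini's theorem therefore give
\begin{equation}\label{MZ}
\int_\Rn|ug|\,dx\le C\int_\Rn|\nabla^mu|\,\M_mg\,dx.
\end{equation}
For $m=1$ this is the weighted Meyers-Ziemer inequality, see
\cite{FPW,MPW,BMOPR}. By \eqref{dual}, it implies \eqref{X} and the upper bound
in \eqref{two}.

For the lower bound, let
$G_N(y)=\max_{|k|\le N}2^{k(n-m)}\int_{B(y,2^{-k})}|g|$. Then
$\M_mg\le2^n\lim_NG_N$. Partition $\Rn$ into measurable sets $E_k$, $|k|\le N$,
such that the maximum is attained at the index $k$ in $E_k$. Let $f\ge0$ be
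bounded, with bounded support and $\rho_\phi(f)\le1$. Lemma \ref{major}, applied
to $f_k=f\chi_{E_k}$, provides $u$ with $\|\nabla^mu\|_\phi\le1$ and
\[
\int_\Rn|ug|\,dx\ge c\sum_k\int_{E_k}f(y)\,2^{k(n-m)}
\int_{B(y,2^{-k})}|g|\,dx\,dy=c\int_\Rn fG_N\,dy.
\]
Let $N\to\infty$, take the supremum over $f$, and use \eqref{dual}. This proves
\eqref{two}.

Now (a) implies (b) by \eqref{two}, (b) implies (c) because $Y=Y''$, and (c)
implies (a) by \eqref{X}.

If $g$ is not a.e.\ zero, then $\M_mg$ is bounded from below by a positive
multiple of $(1+|x|)^{m-n}$. If the latter function is not in
$L^{\tp(\cdot)}(\Rn)$, then $\|\cdot\|_X\equiv0$, and (c) fails for every $Y$. If
it is in $L^{\tp(\cdot)}(\Rn)$, then so is $\M_m(e^{-|\cdot|})\le C(1+|x|)^{m-n}$,
and hence $\|\cdot\|_X$ is a norm. It is a lattice norm with the Fatou property
by its definition. By \eqref{X} and Lemma \ref{major}, $X$ contains the
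characteristic function of every ball, and therefore a positive function.
\end{proof}

\begin{proof}[Proof of Corollary \ref{FP}]
We may assume that $p>1$. By \eqref{MZ} and \eqref{dual}, it suffices to show
that $\|\M_m(wg)\|_{\tp}\le C$ if $\rho_{\tp}(g)\le1$. Choose a positive function
$G\ge\tp(\cdot,|g|)$ with $\int G\le2$, and let $a=r'/p'<1$. By \eqref{dual} and
\eqref{sub}, the function $\tp$ satisfies (N), and
$\tp^{-1}(y,\lambda s)\le C\lambda^{1/p'}\tp^{-1}(y,s)$ for $\lambda\ge1$.

Let $B$ be a ball centered at $x$, and let $s=((G^a)_B)^{1/a}\le2/|B|$. Then
\[
|g(y)|\le\tp^{-1}(y,G(y))\le C(1+G(y)/s)^{1/p'}\,\tp^{-1}(x,s)
\qquad\text{for a.e. }y\in B.
\]
By H\"older's inequality,
\[
|B|^{m/n}(|wg|)_B\le\big((|g|^{r'})_B\big)^{1/r'}\le C\,\tp^{-1}(x,s).
\]
Hence $\tp(x,c\,\M_m(wg)(x))\le(M(G^a)(x))^{1/a}$ a.e., where $M$ is the
Hardy-Littlewood maximal operator. Since $M$ is bounded in $L^{1/a}(\Rn)$, the
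integral of the right-hand side is at most $C$.
\end{proof}

\end{document}
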